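# Cramér-type moderate deviations for Studentized multi-sample $U$-statistics in the whole range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the tail probability $\mathbb P(T\ge x)$ of a jackknife-Studentized $U$-statistic, up to a factor $1+o(1)$, in the whole range $0\le x=o(n^{1/2})$. Apart from the usual linear growth condition on the kernel, only a finite variance is needed. The exponent is a minimal relative entropy. Under a finite third moment the relative error is $O\{(1+x)n^{-1/2}\}$, which is optimal. We also show that no polynomial moment assumption can replace the growth condition, and we find the optimal range under a weaker, multiplicative condition.

## 1. Introduction

Studentization makes tail probabilities robust to heavy tails. For Student's statistic, Shao (1999) and Jing, Shao and Wang (2003) showed that a third moment suffices for the normal approximation to have small relative error when $x=o(n^{1/6})$. Wang (2011) and Gao, Shao and Shi (2022) added a skewness correction to results of this type, reaching $o(n^{1/4})$ under a fourth moment. For the one-sample $t$-statistic, logarithmic asymptotics are due to Shao (1997). Saddlepoint approximations, under smoothness or nonlattice assumptions, are due to Jing, Shao and Zhou (2004) and Zhou and Jing (2006).

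Less is known for Studentized $U$-statistics. Lai, Shao and Wang (2011) and Shao and Zhou (2016) treated one sample. Chang, Shao and Zhou (2016), referred to below as CSZ, treated two samples. Wu, Yang, Zhou and Guo (2026) extended these results to maxima of many statistics. All of this work concerns $x=O(n^{1/6})$ and assumes that the kernel grows at most linearly in its projections. CSZ left open what happens between $n^{1/6}$ and $n^{1/2}$, even under higher moments. Shao and Zhou asked whether the kernel condition can be weakened, and suspected that it cannot be removed.

This paper answers both questions, for any number of samples of arbitrary relative sizes. Section 2 states the results and gives examples, and Section 3 contains a discussion. The proofs are in the Appendix.

## 2. Moderate deviations for Studentized $U$-statistics

We write $a\lesssim b$ or $a=O(b)$ if $|a|\le Cb$. Unless stated otherwise, the positive constants $C,c$ depend only on the quantities $k,s,K$ introduced below.

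### 2.1. A review of Studentized $U$-statistics

Consider $k\ge1$ independent samples. The $\ell$th sample $\{Z_i:i\in\mathcal N_\ell\}$ consists of $n_\ell$ independent observations with law $P_\ell$. Put $n=\min_\ell n_\ell$. The kernel $h$ has $s=\sum_\ell s_\ell$ arguments and is symmetric in the $s_\ell\geq1$ arguments from sample $\ell$. Let $\ell_j$ be the sample of the $j$th argument.

Let $U$ be the average of $h$ over all choices of distinct indices, and let $q_i$ be the average over the choices that contain $i$. With $\theta=\mathbb Eh$, define
$$
T=\frac{U-\theta}{\hat\sigma},\qquad \hat\sigma^2=\sum_{\ell=1}^k\frac{s_\ell^2}{n_\ell(n_\ell-1)}\sum_{i\in\mathcal N_\ell}(q_i-U)^2 .
$$
We read $\{T\ge x\}$ as $\{U-\theta\ge x\hat\sigma\}$. For $k=2$ this is the statistic of CSZ. The usual one-sample jackknife differs by a factor $1+O(1/n)$, which the proofs absorb in (A.4).

For laws $Q=(Q_1,\dots,Q_k)$ with $\mathbb E_Qh^2<\infty$, put
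$$
\theta(Q)=\mathbb E_Qh,\qquad g^Q_{\ell_j}(z)=\mathbb E_Q(h\mid z_j=z)-\theta(Q),\qquad \sigma_n^2(Q)=\sum_\ell \frac{s_\ell^2}{n_\ell}\mathbb E_Q(g_\ell^Q)^2 .
$$
We omit $Q$ when $Q=P$. Assume $\sigma^2:=n\sigma_n^2>0$, and let $w_\ell=1+|g_\ell|/\sigma$. The linear growth condition is
$$
|h(z_1,\dots,z_s)-\theta|\le K\sigma\sum_{j=1}^s w_{\ell_j}(z_j),\qquad \max_\ell\mathbb Ew_\ell^2\le K^2. \tag{K+}
$$
Since $\sigma^2\ge\min_\ell\mathbb Eg_\ell^2$, the kernel condition of CSZ implies (K+), with $K$ free of the sample sizes, whenever the projections are nondegenerate.

For a fixed kernel and fixed laws with $\mathbb E|g_\ell|^p<\infty$, $2<p\le3$, the main theorem of CSZ gives
$$
\frac{\mathbb P(T\ge x)}{1-\Phi(x)}=1+O\{(1+x)^pn^{1-p/2}\},\qquad 0\le x\le cn^{1/2-1/p}. \tag{2.1}
$$

### 2.2. Moderate deviations in the whole range

Let $D(\cdot\|\cdot)$ denote relative entropy, and define
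$$
I_n(x)=\inf\Big\{\sum_\ell n_\ell D(Q_\ell\|P_\ell):\ \mathbb E_Qh^2<\infty,\ \theta(Q)-\theta>x\sigma_n(Q)\Big\},
$$
$$
\delta_{n,x}=\sum_\ell\mathbb E\Big[w_\ell^2\min\big\{1,(1\vee x)w_\ell/\sqrt{n_\ell}\big\}\Big].
$$

**Theorem 2.1.** *Assume* (K+). *For all $x\ge0$ with $\delta_{n,x}\le c$,*
$$
\frac{\mathbb P(T\ge x)}{1-\Phi(x)}=\exp\{x^2/2-I_n(x)\}\{1+O(\delta_{n,x})\},\qquad I_n(x)=\frac{x^2}2\{1+O(\delta_{n,x})\}. \tag{2.2}
$$

For a fixed kernel and fixed laws, dominated convergence gives $\delta_{n,x}\to0$ uniformly in $x=o(n^{1/2})$. A finite variance therefore yields exact asymptotics in the whole moderate deviation range. For $2<p\le3$,
$$
\delta_{n,x}\le\sum_\ell\mathbb Ew_\ell^p\,\{(1+x)/\sqrt{n_\ell}\}^{p-2},
$$
so (2.2) contains (2.1). With bounded third moments, the relative error in (2.2) is $O\{(1+x)n^{-1/2}\}$ whenever $1+x\le c'n^{1/2}$.

This order cannot be improved. For the $t$-statistic of symmetric signs, $I_n$ is continuous, while the tail probability has jumps of relative size comparable to $(1+x)n^{-1/2}$.

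The first correction to $x^2/2$ is explicit. Put
$$
\kappa_n=\frac1{\sigma_n^3}\bigg[\frac13\sum_\ell\frac{s_\ell^3}{n_\ell^2}\mathbb Eg_\ell^3+\sum_{j<j'}\frac{s_{\ell_j}s_{\ell_{j'}}}{n_{\ell_j}n_{\ell_{j'}}}\mathbb E\{h\,g_{\ell_j}(z_j)g_{\ell_{j'}}(z_{j'})\}\bigg].
$$

**Theorem 2.2.** *Assume* (K+) *and $\max_\ell\mathbb Ew_\ell^p\le K^p$ for some $3\le p\le4$. For $x\ge0$ with $1+x\le cn^{1/2}$,*
$$
\frac{\mathbb P(T\ge x)}{1-\Phi(x)}=\exp\Big[-\kappa_nx^3+O\Big\{\frac{(1+x)^p}{n^{p/2-1}}\Big\}\Big]\Big\{1+O\Big(\frac{1+x}{\sqrt n}\Big)\Big\}.
$$

### 2.3. The kernel condition

Kernels such as $h(x;y)=xy$ violate (K+) when the data are unbounded. They are covered by the weaker condition
$$
|h(z_1,\dots,z_s)-\theta|\le K\sigma\prod_{j=1}^s w_{\ell_j}(z_j),\qquad \max_\ell\mathbb Ew_\ell^2\le K^2. \tag{K×}
$$
Define $I_n^*$ as $I_n$, with the additional constraints $\mathbb E_Qw_\ell^2\le2\mathbb Ew_\ell^2$. Let
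$$
B=\sum_\ell\frac1{n_\ell}\sum_{i\in\mathcal N_\ell}w_\ell(Z_i)\,\mathbf 1\Big\{w_\ell(Z_i)>\frac{n_\ell}{(1\vee x)\sqrt n}\Big\}.
$$

**Theorem 2.3.** *Assume* (K×). *There is a constant $\eta>0$ such that, whenever $\delta_{n,x}\le c$, we have $I_n^*(x)=\frac12x^2\{1+O(\delta_{n,x})\}$ and*
$$
\mathbb P(T\ge x)=\{1-\Phi(x)\}e^{x^2/2-I_n^*(x)}\{1+O(\delta_{n,x})\}+O\{\mathbb P(B>\eta)\}.
$$
*If $\max_\ell\mathbb E\exp(w_\ell^\alpha/K)\le2$ for some $0<\alpha\le1$, then the last term can be omitted for $1+x\le cn^{\alpha/2}$, with constants depending also on $\alpha$.*

The next result shows that the hypotheses of Theorems 2.1 and 2.3 are sharp.

**Theorem 2.4.** *Let $1<\beta\le2$ and $\gamma=1/(\beta-1)$. Let $(\pi_j)_{j\ge1}$ be probabilities with $\sum_j\pi_jj^{2\beta\gamma}<\infty$. Take two samples of size $n$ from the law with mass $\pi_j/2$ at each of $\pm j^\gamma$, and let*
$$
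h(x;y)=x+y-\operatorname{sgn}(xy)|x|^\beta\mathbf 1\{|x|=|y|\}.
$$
*Then $\theta=0$ and $g_1(z)=g_2(z)=z$. For some $c'>0$ and all large $n$,*
$$
\mathbb P(T\ge c'\sqrt n)\ge\pi_n^2/8 .
$$
*For one sample, the same bound holds with $\pi_{n-2}$ in place of $\pi_n$.*

This has two consequences.

1. Let $x_n=o(n^{1/2})$ and $x_n/\sqrt{\log n}\to\infty$, and take $\pi_j\propto\sup_{m\ge j}e^{-x_m^2/8}$. Then $h$ has moments of all orders and $|h|\le3(1+|g_1|+|g_2|)^\beta$. Yet $\mathbb P(T\ge x_n)$ is at least a constant multiple of $e^{-x_n^2/4}$. Thus, if the exponent one in (K+) is replaced by any $\beta>1$, the normal approximation can fail just beyond the order $\sqrt{\log n}$.
2. For $\beta=2$, condition (K×) holds. Taking $\pi_j\propto\exp(-j^\alpha)$ with $\alpha<1$ shows that the last assertion of Theorem 2.3 fails at $x=3n^{\alpha/2}$. The range $n^{\alpha/2}$ is therefore of optimal order.

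### 2.4. Examples

**Example 2.1 (The two-sample $t$-statistic).** Here $h(x;y)=x-y$, and (2.2) needs only finite positive variances. If $\gamma_1,\gamma_2$ are the third central moments, then $\kappa_n=(\gamma_1n_1^{-2}-\gamma_2n_2^{-2})/(3\sigma_n^3)$. This is the correction that CSZ obtained for this particular statistic.

**Example 2.2 (The Mann–Whitney statistic).** The kernel $\mathbf 1\{x\le y\}$ is bounded, so both Theorems 2.1 and 2.2 apply when its projections are nondegenerate. If the two laws are equal and continuous, symmetry gives $\kappa_n=0$. The uncorrected normal approximation is then valid for $x=o(n^{1/4})$.

## 3. Discussion

The proof uses Cramér's conjugate method. The tilt of Shao (1997) and Jing, Shao and Wang (2003), which damps large observations, is replaced by the exact entropy minimizer. The separate treatment of a large normalizer follows Jing, Shao and Wang (2003) and Shao and Zhou (2016). Conditioning on a block of observations is a classical device for $U$-statistics (Callaert and Janssen, 1978), and so is the comparison of even moments in Lemma A.1 (Major, 2013).

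Two limitations remain. Unlike CSZ, we do not track the dependence of the error on $K$. Also, when $x$ is a small fixed multiple of $n^{1/2}$, (2.2) determines the probability only up to a factor close to one. The lattice example above shows that some such loss is unavoidable for a continuous approximation.

## Appendix: Proofs

### A.1. Preliminaries

Normalize so that $\theta=0$ and $\sigma=1$. Condition (K+) implies (K×) with $sK$ in place of $K$, and only Section A.4 uses more than (K×). Put $\delta=\delta_{n,x}$, $y=1\vee x$ and $\lambda=y/\sqrt n$. Throughout, $\delta$ is smaller than a suitable constant. For $i\in\mathcal N_\ell$ let
$$
w_i=w_\ell(Z_i),\qquad \xi_i=\frac{s_\ell\sqrt n}{n_\ell}g_\ell(Z_i),\qquad \omega_i=\frac{\sqrt n}{n_\ell}w_i,\qquad \rho_i=1\wedge y\omega_i .
$$
We also regard these as functions on the $\ell$th sample space and drop the index. Then $|\xi|\le s\omega$, $y\omega\le\lambda w$, $\lambda\le\delta$, and
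$$
\sum_i\mathbb E\xi_i^2=1,\qquad \sum_i\mathbb E\omega_i^2\lesssim1,\qquad \sum_i\mathbb E\omega_i^2\rho_i\le\delta,\qquad \mathbb Ew^2\rho\le\delta. \tag{A.1}
$$
Since $w\ge1$, we also have $\mathbb E\rho\lesssim\rho$ pointwise. Put $\Omega^2=\sum_i\omega_i^2$ and $\bar w=\sum_\ell n_\ell^{-1}\sum_{i\in\mathcal N_\ell}w_i$.

Let $f$ have $d\le2s$ arguments, each assigned to a sample, and let $U[f]$ be its average over distinct indices. Its Hoeffding decomposition is $U[f]=\sum_JU[f_J]$, where $f_J$ depends on the arguments in $J$ and is centered in each of them. If $|f|\le\prod_j v_j(z_j)$ with $v_j\ge1$ and $\mathbb Ev_j\lesssim1$, then $|f_J|\lesssim\prod_{j\in J}v_j$. Below, $\varepsilon_i$ are independent random signs.

**Lemma A.1.** *Let the kernels $f_{\mathbf i}$, indexed by tuples of distinct indices $i_j\in\mathcal N_{\ell_j}$, be centered in each argument, with $|f_{\mathbf i}|\le\prod_{j\le d}v_j$. For even $r$,*
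$$
\Big\|\sum_{\mathbf i}f_{\mathbf i}(Z_{\mathbf i})\Big\|_r\le C_d\prod_{j\le d}\Big\|\sum_{i\in\mathcal N_{\ell_j}}\varepsilon_iv_j(Z_i)\Big\|_r .
$$

*Proof.* By the decoupling inequality (de la Peña and Giné, 1999, Theorem 3.1.1), the left side is at most $C_d$ times the same norm with the $d$ arguments taken from $d$ independent copies of the data. Symmetrize in each copy. Given the data, the $r$th moment over the signs is a polynomial with nonnegative coefficients in the numbers $f_{\mathbf i}$. It can only increase if we replace these by $\prod_j v_j$ and add the missing tuples. The resulting sum factorizes. ∎

We also use Bernstein's inequality. Let $X_i$ be independent with $\sum_i\mathbb E|X_i|^j\le v\,j!\,b^{j-2}$ for $j\ge2$, and let $X=\sum_i(X_i-\mathbb EX_i)$. Then
$$
\|X\|_r\lesssim\sqrt{vr}+br,\qquad \log\mathbb Ee^{uX}\le Cvu^2\quad(|u|\le c/b). \tag{A.2}
$$
If $|X_i|\le b$, the second bound holds for $|u|\le A/b$ with any $A$ and $C=C(A)$. For such $u>0$, Markov's inequality applied to $\cosh(uX)-1$ gives
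$$
\mathbb P(|X|\ge z)\lesssim vu^2\exp(Cvu^2-uz)\qquad(uz\ge1). \tag{A.3}
$$

### A.2. Linearization

Let $H_\ell$ be the product of two copies of $h$ that share exactly one argument, from sample $\ell$. Let $H_0$ be the product of two copies that share none. Put
$$
\hat\nu=n\hat\sigma^2,\qquad \hat\nu_0=\sum_\ell\frac{ns_\ell^2}{n_\ell}\big(U[H_\ell]-U[H_0]\big),\qquad \nu(Q)=n\sigma_n^2(Q)=\mathbb E_Q\hat\nu_0 .
$$
We claim that
$$
|\hat\nu-\hat\nu_0|\lesssim n^{-1}(\bar w+\Omega^2)^{2s}. \tag{A.4}
$$
Indeed, $\hat\nu=\sum_\ell\frac{ns_\ell^2}{n_\ell-1}\big(n_\ell^{-1}\sum_{i\in\mathcal N_\ell}q_i^2-U^2\big)$ is a combination of products of two values of $h$. Classify the products by the numbers $o_m$ of shared indices in sample $m$, and let $o=\sum_m o_m$. The average over a class is $O\{\bar w^{2s-2o}\prod_m(n_m\Omega^2/n)^{o_m}\}$. Its weight is $O(n\prod_m n_m^{-o_m})$ in the $q_i^2$ terms and $O(\prod_m n_m^{-o_m})$ in the $U^2$ terms. So the classes with $o\ge2$ and $o\ge1$, respectively, obey the bound (A.4). The remaining classes give $U[H_\ell]$ and $U[H_0]$, with the weights in $\hat\nu_0$ multiplied by $1+O(1/n)$. This proves the claim.

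Let $\|Q-Q'\|=\sum_\ell\int w_\ell^2\,|dQ_\ell-dQ'_\ell|$. Let $\mathcal B$ be the complete metric space of laws $Q\ll P$ with $\|Q-P\|\le c_0$, for a small constant $c_0$. Define $\xi_i^Q$ as $\xi_i$, with $g^Q_\ell$ in place of $g_\ell$.

Under $Q\in\mathcal B$, the linear part of $\sqrt nU$ is $\sum_i\xi_i^Q$. The linear part of $\hat\nu_0$ is
$$
D_0=\sum_i(\zeta_i-\mathbb E_Q\zeta_i),\qquad \zeta_i=(\xi_i^Q)^2+b_i^Q .
$$
Here $b_i^Q$ collects the term $2ns_\ell^2n_\ell^{-2}\theta(Q)g_\ell^Q(Z_i)$ and the projections on unshared arguments. Use (K×) and change one integrating measure at a time. For $Q,Q'\in\mathcal B$ this gives $\sqrt n|b^Q|\lesssim\omega$ and
$$
|\xi^Q-\xi^{Q'}|+\sqrt n|b^Q-b^{Q'}|\lesssim\omega\|Q-Q'\|,\qquad |\theta(Q)-\theta(Q')|+|\nu(Q)-\nu(Q')|\lesssim\|Q-Q'\|. \tag{A.5}
$$
In particular, $1/2\le\nu(Q)\le2$. Define
$$
F(Q)=\sqrt n\,\theta(Q)-x\sqrt{\nu(Q)},\qquad a_i=a_i^Q=\xi_i^Q-\frac{x\zeta_i}{2\sqrt{\nu(Q)}} .
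$$

Call $Q$ *regular* if its densities $dQ_\ell/dP_\ell=1+\varphi$ satisfy
$$
1+\varphi\lesssim e^{-cy^2\omega^2},\qquad |\varphi|\lesssim\rho .
$$
For regular $Q$ we have $\|Q-P\|\lesssim\delta$ and $\mathbb Ew|\varphi|\lesssim\lambda$. Hence (A.5) and the multilinear expansion of $\theta(Q)$ give
$$
a=\xi-\tfrac12x\xi^2+a'+O(\delta x\omega^2),\qquad |a'|\lesssim\delta\omega, \tag{A.6}
$$
$$
\sqrt n\,\theta(Q)=\sum_i\mathbb E_Q\xi_i+O(y\lambda),\qquad \nu(Q)=1+O(\delta). \tag{A.7}
$$

**Lemma A.2.** *Let $Q$ be regular and $\Lambda=\sum_i(a_i-\mathbb E_Qa_i)$. Define $R$ by*
$$
\sqrt nU-x\sqrt{\hat\nu}=F(Q)+\Lambda+R.
$$
*Under $Q$, the sum $\Lambda$ has variance $1+O(\delta)$ and is within Kolmogorov distance $O(\delta/y)$ of the centered normal law with that variance. Moreover, for a constant $\epsilon\in(0,1)$,*
$$
\sup_vQ(|\Lambda-v|\le|R|)\lesssim\delta/y,\qquad \mathbb E_Q\big[e^{2y|\Lambda|};\ |\Lambda|\le|R|\wedge(\epsilon y/2)\big]\lesssim\delta/y. \tag{A.8}
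$$

*Proof.* Consider $y\omega\le1$ and $y\omega>1$ separately. By (A.6) and regularity,
$$
|a^j(1+\varphi)-\xi^j|\lesssim\omega^j(\delta+\rho)\quad(j=1,2),\qquad |a|^3(1+\varphi)\lesssim\omega^2\rho/y .
$$
The first assertion now follows from (A.1) and the Berry–Esseen theorem.

Divide each sample into $2s+1$ nearly equal parts, and pool corresponding parts into $2s+1$ blocks. The contribution $\Lambda_m$ of block $m$ to $\Lambda$ has variance at least $c$. By the Berry–Esseen theorem,
$$
\sup_vQ(|\Lambda_m-v|\le z/y)\lesssim(z+\delta)/y\qquad(z\geq0). \tag{A.9}
$$

We will construct a bounded number of variables $Y\ge0$, each independent of some block, such that $2y|R|\le\max Y$ and
$$
\mathbb E_QY\lesssim\delta,\qquad Q(Y>z)\lesssim\delta e^{-2z}\quad(1\le z\le\epsilon y^2). \tag{A.10}
$$
This suffices. Put $\bar Y=Y\wedge\epsilon y^2$, condition on the data outside the block, and apply (A.9). The two quantities in (A.8) are then bounded by constant multiples of sums of $\mathbb E_Q(Y+\delta)/y$ and $\mathbb E_Q\{e^{\bar Y}(\bar Y+\delta)\}/y$. Both are $O(\delta/y)$ by (A.10).

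Let $D_1$ and $D_2$ be the parts of order at least two in the Hoeffding decompositions of $\sqrt nU$ and $\hat\nu_0$ under $Q$. The error in linearizing $\sqrt{\nu(Q)+z}$ at $z=0$ is $O(z^2\wedge|z|)$. Therefore
$$
y|R|\lesssim y|D_1|+y^2|D_2|+y^2|\hat\nu-\hat\nu_0|+y^2D_0^2. \tag{A.11}
$$
By regularity and (A.1), the variables $\omega_i$ satisfy Bernstein's condition under $Q$ with $v\lesssim1$ and $b\lesssim1/y$. The variables $y\omega_i^2$ and $y\zeta_i$ satisfy it with $v\lesssim\delta$ and $b\lesssim1/y$. So, for $2\le r\le8sy^2$,
$$
\Big\|\frac1{n_\ell}\sum_{\mathcal N_\ell}\varepsilon_iw_i\Big\|_r\lesssim\sqrt{\frac rn},\qquad \Big\|\frac n{n_\ell^2}\sum_{\mathcal N_\ell}\varepsilon_iw_i^2\Big\|_r\lesssim\frac{\sqrt r}y,\qquad \|\bar w+\Omega^2\|_r\lesssim1. \tag{A.12}
$$

Every index tuple in $D_1$ or $D_2$ misses some block. Group the tuples by the first block they miss. The kernel $H_\ell$ is bounded by a constant times $w^2$ in its shared argument times $w$ in each other argument. By Lemma A.1 and (A.12), each group contributes to (A.11) a term $Y$ with
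$$
\|Y\|_r\lesssim\lambda r\qquad\text{for even } r\le4y^2 .
$$
The right side of (A.4) is at most a constant times the sum of the same expressions computed within single blocks. After multiplication by $y^2$, these satisfy the same moment bound. For all these terms, (A.10) follows from Markov's inequality with $r=2\lceil z\rceil$, since $\lambda\le\delta$.

Finally, $y^2D_0^2$ is bounded by a sum of terms $Y=C_1X^2$, where $X$ is the contribution of one block to $yD_0$. Here $\mathbb E_QY\lesssim\delta$. Apply (A.3) with $u=4\sqrt{C_1z}$, which is admissible for $z\le\epsilon y^2$ if $\epsilon$ is small. This gives $Q(Y>z)\lesssim\delta z\,e^{C\delta z-4z}$, and (A.10) follows. ∎

### A.3. The conjugate distribution

**Lemma A.3.** *Let $x\ge1$. There are $t=x\{1+O(\delta)\}$ and a regular $Q$ such that $F(Q)=0$, $dQ_\ell/dP_\ell\propto\exp(ta^Q)$, and*
$$
\varphi=t\xi+O\{x\omega(\delta+\rho)\}. \tag{A.13}
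$$
*The entropy $J=\sum_\ell n_\ell D(Q_\ell\|P_\ell)$ satisfies $J=\frac12x^2\{1+O(\delta)\}$ and $J\ge I_n^*(x)\ge I_n(x)$.*

*Proof.* For $t\in[x/2,2x]$ and $Q\in\mathcal B$, let $\Gamma_tQ$ have densities proportional to $\exp(ta^Q)$. If $c_0$ is small, (A.5) gives $x|\xi^Q|\ge x\omega/2-1$. Hence
$$
ta^Q\le C-cx^2\omega^2,\qquad |ta^Q|\lesssim x\omega+x^2\omega^2 .
$$
The normalizing constants are $1+O(\mathbb E\rho)$. Thus $\Gamma_tQ$ is regular and lies in $\mathcal B$. By (A.5) again,
$$
|e^{ta^Q}-e^{t'a^{Q'}}|\lesssim\rho\,\big(\|Q-Q'\|+|t-t'|/x\big).
$$
It follows that $\|\Gamma_tQ-\Gamma_{t'}Q'\|\lesssim\delta(\|Q-Q'\|+|t-t'|/x)$. So $\Gamma_t$ is a contraction, and its fixed point $Q_t$ is continuous in $t$.

At the fixed point, (A.6) gives $e^{ta}=1+t\xi+O\{x\omega(\delta+\rho)\}$. Taking expectations, the normalizing constant is $1+O(\delta x\sqrt n/n_\ell)$, which is $1+O(\delta x\omega)$ pointwise. This proves (A.13) for $Q_t$. Consequently
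$$
\sum_i\mathbb E_{Q_t}\xi_i=t+O(x\delta),\qquad F(Q_t)=t-x+O(x\delta), \tag{A.14}
$$
where the second identity uses (A.7).

Choose $t$ to be the infimum of those $t'\in[x/2,2x]$ with $F(Q_{t'})>0$, and let $Q=Q_t$. Then $F(Q)=0$ and $t=x\{1+O(\delta)\}$. The laws $Q_{t'}$ with $F(Q_{t'})>0$ are admissible in the definition of $I_n^*(x)$. Their densities are uniformly bounded, so the entropy is continuous in $t'$. Hence $I_n^*(x)\le J$.

Finally, by (A.13) and (A.1),
$$
J=\sum_i\mathbb E\{(1+\varphi_i)\log(1+\varphi_i)-\varphi_i\}=\sum_i\mathbb E\{\varphi_i^2/2+O(|\varphi_i|^3)\}=t^2/2+O(x^2\delta).\qquad∎
$$

### A.4. Localization

Let $x\ge1$. Take $Q$ from Lemma A.3, and $\Lambda,\epsilon$ from Lemma A.2. For a constant $\eta>0$, let $\mathcal E$ be the whole probability space under (K+), and let $\mathcal E=\{B\le\eta\}$ under (K×).

**Lemma A.4.** *If $\eta$ is small enough, and $\delta$ is small enough in terms of $\eta$, then*
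$$
\mathbb P(T\ge x,\ \Lambda<-\epsilon x/2,\ \mathcal E)\lesssim\delta e^{-J}/x .
$$

*Proof.* Call an event *negligible* if its $\mathbb P$-probability is at most $C(\eta)\delta e^{-x^2}$. Put $r=2\lceil x^2\rceil$. By Markov's inequality, $\{|X|>\eta\}$ is negligible whenever $\|X\|_r\lesssim\delta$. The pathwise estimates below hold on $\mathcal E$ outside a bounded number of negligible events, and their constants do not depend on $\eta$.

*Step 1: large observations.* Call $i$ *large* if $x\omega_i>1$, and let $N$ be the number of large indices. Put $S=\sum_i\xi_i$ and $V^2=\sum_i\xi_i^2$. Let $S_\circ$ and $V_\circ^2$ be the same sums without the large indices.

The sums $N/x^2$ and $V_\circ^2$ have summands $O(x^{-2})$ with total second moment $O(\delta x^{-2})$. Their means are $O(\delta)$ and $1+O(\delta)$. By (A.3) with $u=4x^2/\eta^2$,
$$
N\le\eta^2x^2,\qquad |V_\circ^2-1|\le\eta^2 .
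$$
Thus $V\ge1-\eta$ and $1+\Omega\lesssim V$. The Cauchy–Schwarz inequality gives
$$
|S-S_\circ|\le\eta xV,\qquad B=n^{-1/2}\sum_{i\text{ large}}\omega_i\lesssim\eta\lambda V .
$$
Also $\mathbb EB\le\lambda\delta$, by (A.1).

*Step 2: truncation.* Let $|f|\lesssim\prod_j w(z_j)$, and let $f^\circ$ be $f$ times the indicator that no argument is large. Then $|f^\circ|\lesssim\prod_j w^\circ(z_j)$, where $w^\circ=w\wedge\{n_\ell/(x\sqrt n)\}\ge1$. By Lemma A.1 and (A.2), applied under $P$,
$$
\|U[(f^\circ)_J]\|_r\lesssim\lambda^{|J|},\qquad |\mathbb Ef-\mathbb Ef^\circ|\lesssim\lambda\delta. \tag{A.15}
$$
By (A.2), the sample averages of $w^\circ$ are $O(1)$ outside a negligible event. Hence $|U[f]-U[f^\circ]|\lesssim B(1+B)^{d-1}$.

If moreover $|f|\lesssim\sum_j w(z_j)$, this error is $O(B)$ however large $B$ is. Indeed, the proportion of tuples with a large argument is $O\{B\wedge(N/n)\}$. So, under either condition, the kernels $f$ used below satisfy
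$$
|U[f]-U[f^\circ]|\lesssim B\lesssim\eta\lambda V. \tag{A.16}
$$
Taking $f=h$ gives $|U|\lesssim\eta V$.

*Step 3: the numerator and $\Lambda$.* Let $\psi=h-\sum_jg_{\ell_j}(z_j)$. Its first-order projections vanish, so those of $\psi^\circ$ are $O(\lambda\delta w^\circ)$. Therefore $\sqrt n\|U[\psi^\circ]-\mathbb E\psi^\circ\|_r\lesssim x\lambda$. Together with (A.15) and (A.16), this gives
$$
|\sqrt nU-S|\lesssim\eta xV. \tag{A.17}
$$

The sum $\sum_i a_i'$ from (A.6) equals $\delta\sqrt n\sum_\ell U[f_\ell]$, for one-argument kernels with $|f_\ell|\lesssim w_\ell$. Step 2 therefore gives $|\sum_i(a_i'-\mathbb Ea_i')|\lesssim\eta xV$. Replacing $\mathbb E$ by $\mathbb E_Q$ here costs $O(\delta x)$. We also have $\sum_i\mathbb E_Q\xi_i^2=1+O(\delta)$. With (A.6) and (A.14), we obtain
$$
\Lambda=S-x(1+V^2)/2+O(\eta xV^2). \tag{A.18}
$$

*Step 4: the denominator.* Given $Z_i$, the variable $q_i$ is a $U$-statistic of the other observations, with mean $g_\ell(Z_i)$. Let $q_i^\circ$ be its version truncated in those observations.

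As in Step 2, $|q_i-q_i^\circ|\lesssim w_iB$ under (K×) on $\mathcal E$, and $|q_i-q_i^\circ|\lesssim w_iN/n+B$ under (K+). Both bounds are $O(\eta w_i+B)$. Hence
$$
|q_i-g_\ell(Z_i)|\lesssim(\eta+|\chi_i|)w_i+B,\qquad \chi_i=\{q_i^\circ-\mathbb E(q_i^\circ\mid Z_i)\}/w_i .
$$
By (A.15), $\mathbb E(|\chi_i|^r\mid Z_i)\le(C\lambda)^r$. Therefore
$$
\mathbb E\sum_i\omega_i^2\chi_i^2\mathbf 1\{|\chi_i|>\eta\}\lesssim\eta^2(C\lambda/\eta)^r .
$$
So $\sum_i\omega_i^2\chi_i^2\le\eta^2(1+\Omega^2)$ outside a negligible event. The Euclidean triangle inequality and the bound $|U|\lesssim\eta V$ now give
$$
\sqrt{\hat\nu}\ge(1-C\eta)V. \tag{A.19}
$$

*Step 5: conclusion.* On $\{T\ge x\}$, (A.17)–(A.19) imply
$$
S_\circ\ge(1-C\eta)xV,\qquad \Lambda\ge-x(V-1)^2/2-C\eta xV^2 .
$$
Put $\epsilon_1=\sqrt\epsilon/2$ and take $\eta$ small. If $V\le1+\epsilon_1$, then $\Lambda\ge-\epsilon x/2$. If $V>1+\epsilon_1$, then $N\ge1$ and $S_\circ\ge(1+\epsilon_1/2)x$.

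By Taylor's formula and (A.1), $\mathbb Ee^{xS_\circ}\le\exp(x^2/2+C\delta x^2)$, and the same bound holds with any one index omitted. Also $\mathbb EN\le x^2\delta$. A union bound over the large index gives
$$
\mathbb P\{N\ge1,\ S_\circ\ge(1+\epsilon_1/2)x\}\le x^2\delta\exp\{-(1+\epsilon_1)x^2/2+C\delta x^2\}.
$$
Since $J=x^2/2+O(\delta x^2)$, this probability and those of the negligible events are $O(\delta e^{-J}/x)$. ∎

### A.5. Proof of Theorems 2.1 and 2.3

*The case $x\ge1$.* Take $t,Q,J$ from Lemma A.3. The likelihood ratio of the full data is $d\mathbb P/dQ=e^{-J-t\Lambda}$, and $\{T\ge x\}=\{\Lambda+R\ge0\}$. The events $\{\Lambda+R\ge0\}$ and $\{\Lambda\ge0\}$ can differ only where $|\Lambda|\le|R|$. Apply the first bound in (A.8) where $\Lambda\ge0$, and the second where $\Lambda<0$. This gives
$$
\mathbb P(T\ge x,\ \Lambda\ge-\epsilon x/2)=e^{-J}\big\{\mathbb E_Q[e^{-t\Lambda};\Lambda\ge0]+O(\delta/x)\big\}.
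$$
Let $\mathcal M(z)=e^{z^2/2}\{1-\Phi(z)\}$. The function $e^{-tz}\mathbf 1\{z\ge0\}$ has total variation two. By Lemma A.2, the last expectation is therefore
$$
\mathcal M\big(t\sqrt{\operatorname{var}_Q\Lambda}\big)+O(\delta/x).
$$
This equals $\mathcal M(x)\{1+O(\delta)\}$, because $\mathcal M(x)\ge c/x$ and $|z\mathcal M'(z)|\lesssim\mathcal M(z)$. With Lemma A.4, we conclude that
$$
\mathbb P(T\ge x)=e^{-J}\mathcal M(x)\{1+O(\delta)\}+O\{\mathbb P(\mathcal E^c)\},\qquad \mathbb P(T\ge x,\ \mathcal E)\lesssim e^{-J}. \tag{A.20}
$$

*Identification of $J$.* Replace $(n_\ell,x)$ by $(Mn_\ell,\sqrt Mx)$ for an integer $M$. This leaves $K$, $\delta$, the law $Q$ and the truncation levels unchanged, and it multiplies $J$ by $M$. Let $A_M$ be the event $\{T\ge\sqrt Mx\}\cap\mathcal E$ for the enlarged samples. By (A.20), $\mathbb P(A_M)\lesssim e^{-MJ}$.

Let $Q'$ have finite entropy $J'$ and be admissible for $I_n(x)$ under (K+), or for $I_n^*(x)$ under (K×). Apply the law of large numbers for $U$-statistics to $U$ and to each class in the proof of (A.4). Under $Q'$ it gives $U\to\theta(Q')$ and $\hat\nu\to\nu(Q')$. In the case (K×), it also gives $B\to\mathbb E_{Q'}B\lesssim\lambda$, which is less than $\eta$. Thus $Q'(A_M)\to1$.

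The log-likelihood ratio of $Q'$ to $P$ is $MJ'+o(M)$ in $Q'$-probability. Hence $\mathbb P(A_M)\ge e^{-MJ'-o(M)}$, so $J\le J'$. Together with Lemma A.3, this proves $J=I_n(x)$ under (K+) and $J=I_n^*(x)$ under (K×).

*The case $x<1$.* Let $Q$ be $P$ conditioned on $\omega_i\le1$ for all $i$. This law is regular, and the laws of the full data under $P$ and $Q$ differ by at most $\delta$ in total variation. By (A.1), $\sum_i\mathbb E_Q\xi_i=O(\delta)$. So $F(Q)=-x+O(\delta)$ by (A.7). Lemma A.2 now gives $\mathbb P(T\ge x)=1-\Phi(x)+O(\delta)$.

The rescaling above multiplies $I_n$ and $I_n^*$ by $M$, and it does not increase $\delta$. Choosing $M\ge x^{-2}$ extends the estimate $\frac12x^2\{1+O(\delta)\}$ for the exponent to $0<x<1$. The case $x=0$ follows by monotonicity. This proves Theorem 2.1 and the first part of Theorem 2.3.

*The last part of Theorem 2.3.* We may assume $1\le x\le cn^{\alpha/2}$. A large index in sample $\ell$ has $w_i>n_\ell^{(1-\alpha)/2}/c$. Use $(\sum_i w_i)^\alpha\le\sum_i w_i^\alpha$ and the exponential Markov inequality. For small $c$,
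$$
\mathbb P(B>\eta)\le\sum_\ell\exp\Big\{-\frac{(\eta n_\ell/k)^\alpha}{2K}+2n_\ell\exp\Big(-\frac{n_\ell^{\alpha(1-\alpha)/2}}{2Kc^\alpha}\Big)\Big\}\le ke^{-c'n^\alpha},
$$
where $c'$ does not depend on $c$. This is $O(n^{-1/2}e^{-x^2})$, which is absorbed by the relative error. ∎

### A.6. Proof of Theorem 2.2

Now $\delta\lesssim\lambda$, and we may assume $x\ge1$. Put $\Delta=\lambda^{p-2}\ge\lambda^2$. For the law $Q$ of Lemma A.3, write $\varphi=x\xi+\tilde\varphi$. By (A.13), $|\tilde\varphi|\lesssim x\omega(\lambda+\rho)$. The moment assumption gives
$$
\mathbb Ew|\tilde\varphi|\lesssim\lambda^2,\qquad \sum_i\mathbb E\,x\omega_i^3(\lambda+\rho_i)\lesssim\Delta .
$$
Set
$$
A=\sum_i\mathbb E\xi_i\tilde\varphi_i,\qquad \mu=\sum_i\mathbb E\xi_i^3,\qquad \tau=\sqrt n\sum_{j<j'}\mathbb E\{h\,\xi(z_j)\xi(z_{j'})\}.
$$
Then $\kappa_n=\mu/3+\tau$. Expanding the entropy to third order and $\theta(Q)$ to second order, we get
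$$
J=\sum_i\mathbb E\{\varphi_i^2/2-\varphi_i^3/6+O(\varphi_i^4)\}=x^2/2+xA-x^3\mu/6+O(x^2\Delta),
$$
$$
\sqrt n\,\theta(Q)=x+A+x^2\tau+O(x\lambda^2).
$$
Also,
$$
g^Q_{\ell_j}(z)-g_{\ell_j}(z)=x\sum_{j'\ne j}\mathbb E\{h\,\xi(z_{j'})\mid z_j=z\}-\theta(Q)+O\{\lambda^2w(z)\}.
$$
It follows that
$$
\nu(Q)=\sum_i\mathbb E(1+\varphi_i)\xi_i^2+2\sum_i\mathbb E\xi_i(\xi_i^Q-\xi_i)+O(\lambda^2)=1+x\mu+4x\tau+O(\Delta).
$$
The equation $F(Q)=0$ now yields $A=x^2(\mu/2+\tau)+O(x\Delta)$. Hence
$$
I_n(x)=J=x^2/2+\kappa_nx^3+O(x^2\Delta),
$$
and Theorem 2.1 completes the proof. ∎

### A.7. Proof of Theorem 2.4

The last term of $h$ is odd in each argument, which gives $\theta=0$ and $g_1(z)=g_2(z)=z$. Denote the two samples by $(X_i)$ and $(Y_j)$. The event $X_n=Y_n=n^\gamma$ has probability $\pi_n^2/4$; condition on it. Since $n\pi_n\to0$, with probability tending to one no other observation has modulus $n^\gamma$.

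On that event, using $\beta\gamma=\gamma+1$, the first sample has $q_i=n^{\gamma-1}+\tilde q_i$ for every $i$, where
$$
\tilde q_i=\frac1n\Big\{X_i+\sum_{j<n}h(X_i;Y_j)\Big\}\quad(i<n),\qquad \tilde q_n=\frac1n\sum_{j<n}Y_j .
$$
The same holds for the second sample. The variables $\tilde q_i$ are independent of $(X_n,Y_n)$ and have bounded second moments, and their average tends to zero in probability. So, with conditional probability at least $1/2$ for large $n$,
$$
U\ge n^{\gamma-1}-1/2\ge1/2,\qquad n\hat\sigma^2\le C',
$$
where $C'$ does not depend on $n$. This proves the two-sample bound.

For one sample, condition instead on $X_{n-1}=X_n=(n-2)^\gamma$. Then $q_i=2(n-2)^\gamma/(n-1)+\tilde q_i$ for all $i$, with $\tilde q_i$ of the same kind, and the argument is unchanged. ∎
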